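\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{pro}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{\sc Remark}
\newtheorem*{dei}{\sc Definition}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Pt}{\widetilde{\mathcal{P}}}
\newcommand{\Pk}{\widetilde{\mathcal{P}}^{\textrm{!`}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\un}{\hat{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Koszul complexes and Whitney homology of generalized partition posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vallette proved that a quadratic basic-set operad is Koszul exactly when the
maximal intervals of its partition posets are Cohen-Macaulay, and that their top
homology is the Koszul dual cooperad. We give a short proof which starts from the
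definition of a Koszul operad and uses no bar construction. The Koszul complex is
the direct sum of the Whitney complexes of these intervals, and a cone argument
does the rest. The proof is valid over any principal ideal domain and allows
generators of different arities.
\end{abstract}

\maketitle

\section*{Introduction}

The lattice of partitions of a finite set has no homology below the top dimension
\cite{B}. Its top homology is dual to the multilinear part of the free Lie
algebra, up to the signature. B. Fresse \cite{Fresse} derived both facts from the
Koszul duality between commutative and Lie algebras. B. Vallette \cite{V} extended
this to partitions whose blocks are decorated by a set operad, a family of posets
which goes back to M. M\'endez and J. Yang \cite{MY}. He showed that a quadratic
basic-set operad is Koszul if and only if the maximal intervals of these posets
are Cohen-Macaulay, and he computed their top homology
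\cite[Theorems 8 and 9]{V}.

His proof identifies the order complex with the normalized simplicial bar
construction and then invokes two substantial theorems. The first is Fresse's
levelization theorem, which compares the simplicial and the differential bar
constructions. The second characterizes Koszul operads by the homology of the
differential bar construction \cite{GK, Fresse}. The first theorem has received
other proofs, by M. Livernet \cite{Liv} and, in a very elementary way, by G. Heuts
and I. Moerdijk \cite{HM}; see also M. Ching \cite{Ching} for topological operads.
These shorten one step of the route and leave the others in place.

The purpose of this article is to prove Vallette's theorem without either of these
results. We observe that the Koszul complex is already a complex attached to the
posets: it is their \emph{Whitney complex}, made of the top homology groups of the
lower intervals (Proposition~\ref{KW}). To see this, it suffices to look at
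intervals of length two. The Whitney complex lies inside the chain complex of a
cone, so a long exact sequence relates its homology to that of the poset
(Lemma~\ref{cone}). The theorem follows by induction. The only outside results we
use are the Eilenberg-Zilber and K\"unneth theorems, which serve to handle products
of intervals.

Several ingredients are borrowed. Whitney homology is due to K. Baclawski
\cite{Bac}. The exactness of the Whitney complex of a Cohen-Macaulay poset is
classical (see \cite[Appendix B]{SW}, where the construction is traced to
Quillen), and Lemma~\ref{cone} is an elementary form of the theorem of P. Polo
\cite{Polo} and D. Woodcock \cite{W} on Koszul incidence algebras. The signed sum
over the numberings of a tree is the top-degree part of Fresse's levelization map;
for Lie algebras it appears in the work of P. Hanlon and M. Wachs \cite{HW}. The
closest earlier argument is Fresse's comparison of the Koszul and simplicial
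constructions with coefficients in the operad \cite{Fresse}, which passes through
the differential bar construction and a comparison theorem for operadic modules.
Our contribution is the direct identification of Proposition~\ref{KW}, which lets
one replace that machinery by a lemma on posets.

Section 1 concerns posets only. Section 2 writes out the definition of the Koszul
complex of a set operad. Section 3 compares the two complexes and proves the main
result, Theorem~\ref{main}. Section 4 gives two illustrations.

Throughout, $k$ is a principal ideal domain, for instance $\mathbb{Z}$ or any
field.

\tableofcontents

\section{Whitney complex of a poset}

After fixing notation, we prove the two facts about posets that will be needed.

\subsection{Order complex}

Let $[x,y]$ be an interval in a finite poset. We assume that it is \emph{graded},
that is, all its maximal chains have the same length $r(x,y)$. Its subintervals
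are then graded too. Write $d_i$ for the deletion of $x_i$ from a chain
$x_0<\cdots<x_l$.

\begin{dei}[Homology of an interval]
Let $C_l(x,y)$ be the free $k$-module on the chains $x=x_0<\cdots<x_l=y$, with
differential $\partial=\sum_{0<i<l}(-1)^id_i$. Its homology is written $H_*(x,y)$.
The interval is \emph{concentrated} if $H_l(x,y)=0$ for $l\neq r(x,y)$. It is
\emph{Cohen-Macaulay} if all its subintervals, itself included, are concentrated.
\end{dei}

For $x<y$, the group $H_l(x,y)$ is the reduced homology of the open interval in
degree $l-2$. In the top degree $r=r(x,y)$ there are no boundaries, so
$Z(x,y):=H_r(x,y)$ is a submodule of $C_r(x,y)$. The face $d_i$ of a maximal chain
misses the rank $i$ and no other. Different faces therefore cannot cancel, and
\begin{equation}\label{cycles}
Z(x,y)=\{f\in C_r(x,y) \mid d_if=0 \text{ for } 0<i<r\}.
\end{equation}

\begin{lem}\label{product}
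A product of two concentrated intervals is concentrated.
\end{lem}

\begin{proof}
The complex $C(x,y)$ is the normalization of the simplicial module spanned by the
weak chains $x=x_0\leqslant\cdots\leqslant x_l=y$, in which a face is zero when it
no longer runs from $x$ to $y$. The simplicial module of a product of intervals is
the degreewise tensor product of those of the factors. By the Eilenberg-Zilber
theorem \cite[VIII.8]{ML}, its normalization is homotopy equivalent to
$C(x,y)\otimes C(x',y')$. Both factors are free complexes with free homology. By
the K\"unneth theorem \cite[V.10]{ML}, the homology of their tensor product is
$Z(x,y)\otimes Z(x',y')$, placed in degree $r(x,y)+r(x',y')$.
\end{proof}

\subsection{Whitney complex}

Consider now the chains $x=x_0<\cdots<x_l$ of $[x,y]$ with no condition on $x_l$.
They span a complex
\[
D=\bigoplus_{z\in[x,y]}C(x,z),\qquad d=\sum_{0<i\leqslant l}(-1)^id_i .
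\]
If $x<y$, this complex is acyclic. A contracting homotopy sends
$x_0<\cdots<x_l$ to $(-1)^{l+1}(x_0<\cdots<x_l<y)$ when $x_l\neq y$, and to $0$
otherwise.

\begin{dei}[Whitney complex, $W(x,y)$]
The \emph{Whitney complex} of $[x,y]$ is the subcomplex
$W(x,y)=\bigoplus_{z\in[x,y]}Z(x,z)$ of $D$.
\end{dei}

This is indeed a subcomplex. If $f\in Z(x,z)$ has degree $l\geqslant1$, then
$df=(-1)^ld_lf$ is a combination of saturated chains, and
$d_id_lf=d_{l-1}d_if=0$ for $0<i<l-1$. These $d_i$ do not move the last element of
a chain, so each component of $df$ satisfies \eqref{cycles}.

\begin{lem}\label{cone}
Let $x<y$, and suppose that $[x,z]$ is concentrated whenever $x\leqslant z<y$.
Then
\[
H_{l-1}(W(x,y))\cong
\begin{cases}
H_l(x,y)&\text{if } l<r(x,y),\\
0&\text{otherwise.}
\end{cases}
\]
In particular, $W(x,y)$ is acyclic if and only if $[x,y]$ is concentrated.
\end{lem}

\begin{proof}
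Put $W=W(x,y)$ and $Q(z)=C(x,z)/Z(x,z)$. The homology of $Q(z)$ is $H_l(x,z)$ in
the degrees $l<r(x,z)$ and is zero in the others. Hence $Q(z)$ is acyclic for
$z<y$.

Filter $D/W$ by the rank of the last element of a chain. The last face lowers this
rank, so the successive quotients are direct sums of the complexes $Q(z)$. All of
them are acyclic except possibly the last one, which is $Q(y)$. Thus
$H_l(Q(y))\cong H_l(D/W)$. Since $D$ is acyclic, $H_l(D/W)\cong H_{l-1}(W)$.
\end{proof}

\section{Set operads and their Koszul complexes}

This section contains only definitions. We spell out the usual ones
\cite{GK, Fresse, LV} in the bases provided by a set operad.

\subsection{Set operads}

We index operations by nonempty finite sets. A set operad $\Po$ thus consists of
sets $\Po(S)$, functorial in bijections, together with associative, unital and
equivariant compositions
$\Po(\pi)\times\prod_{I\in\pi}\Po(I)\to\Po(S)$, one for each partition $\pi$ of
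$S$. We assume that $\Po(S)$ is a point when $|S|=1$, and we write $\Pt=k[\Po]$
for the associated algebraic operad.

\begin{dei}[$\Po$-partition]
A \emph{$\Po$-partition} $\lambda$ of $S$ is a partition $b(\lambda)$ of $S$ with
an operation $\lambda_I\in\Po(I)$ for each block $I$. The set of these is
$\Pi_\Po(S)$. The partition into singletons is written $\un$, and $\Po(S)$ is
identified with the set of $\Po$-partitions having one block.
\end{dei}

Let $\lambda\in\Pi_\Po(S)$ and $\theta\in\Pi_\Po(b(\lambda))$. Each block $J$ of
$\theta$ is a set of blocks of $\lambda$. Merge them, and decorate their union by
the composite of $\theta_J$ with the $\lambda_I$, $I\in J$. This defines
$\theta\lambda\in\Pi_\Po(S)$. The blocks of $\theta\lambda$ correspond to those of
$\theta$, and $(\theta'\theta)\lambda=\theta'(\theta\lambda)$.

\begin{dei}[Basic-set operad]
The operad $\Po$ is \emph{basic} if, for every $\lambda$, the map
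$\nu\mapsto\nu\lambda$ is injective on $\Po(b(\lambda))$.
\end{dei}

\subsection{Quadratic operads}

Let $V\subset\Po$ be a sub-$\Sy$-set, finite in each arity and empty in arity one.
A \emph{$V$-tree} on $S$ is a non-planar rooted tree whose leaves are labelled
bijectively by $S$, and each of whose vertices carries an element of $V$ on its
set of inputs. The $V$-trees form a basis of the free operad $\F(k[V])$. Each
$V$-tree $T$ on $S$ has a composite $\overline{T}\in\Po(S)$.

From now on $\Po$ is \emph{quadratic} and generated by $V$. This means that
$\F(k[V])\to\Pt$ is onto and that its kernel is the ideal generated by its part
$R$ supported on trees with two vertices. Every operation $\alpha$ is then the
composite of a $V$-tree. As the kernel is homogeneous, the number of vertices of
this tree depends only on $\alpha$. We call it the \emph{weight} $w(\alpha)$.
Setting $w(\lambda)=\sum_Iw(\lambda_I)$, we have
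\[
w(\theta\lambda)=w(\theta)+w(\lambda),\qquad
w(\theta)=0\iff\theta=\un .
\]
A $\Po$-partition of weight one consists of one generator $v$ and of singletons.
We denote it by $v$ as well.

\subsection{Koszul dual cooperad}

Place the generators in degree one, and let $E_m(S)$ be the part with $m$ vertices
of the cofree cooperad on them. It is spanned by symbols
$\langle T;v_1,\ldots,v_m\rangle$, where $T$ is a $V$-tree on $S$ and
$v_1,\ldots,v_m$ is a numbering of its vertices. Permuting the numbering
multiplies the symbol by the signature. Choosing one numbering for each tree gives
a basis. We write $c(T;v_1,\ldots,v_m)$ for the coefficient of a symbol in
$c\in E_m(S)$.

A \emph{marked tree} $U$ is defined like a $V$-tree, except that one vertex
carries an operation $\rho$ of weight two. If $\tau$ is a two-vertex $V$-tree with
$\overline{\tau}=\rho$, substituting $\tau$ for that vertex gives a $V$-tree
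$U[\tau]$. A numbering of $U$ induces one of $U[\tau]$: the marked vertex is
replaced in the list by the two vertices of $\tau$, root first.

\begin{dei}[Koszul dual cooperad, $\Pk$]
The module $\Pk_{(m)}(S)$ consists of the $c\in E_m(S)$ such that
\begin{equation}\label{relation}
\sum_{\tau\,:\,\overline{\tau}=\rho}c(U[\tau])=0
\end{equation}
for every numbered marked tree $U$ on $S$ with $m-1$ vertices.
\end{dei}

Renumbering $U$ multiplies all the terms of \eqref{relation} by the same sign, so
one numbering of each marked tree is enough.

\begin{rem}
This is the usual Koszul dual. A combination of two-vertex trees lies in $R$
exactly when its coefficients add up to zero on each fibre of
$\tau\mapsto\overline{\tau}$. So $R^\perp$ is spanned by the sums
$\sum_{\overline{\tau}=\rho}\tau^*$, and the ideal it generates is spanned by the
sums $\sum_{\overline{\tau}=\rho}U[\tau]^*$. Equations \eqref{relation} therefore
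say that $c$ is a linear form on the quadratic operad with relations $R^\perp$.
They are also, term by term, the equations of the top cycles of the differential
bar construction, which is the description used in \cite{Fresse, V}. For binary
generators, the suspension amounts to the familiar twist
$\Pk(n)\cong\Pt^{!}(n)^*\otimes\sgn_{\Sy_n}$. See \cite{MR} for the degree
conventions on $\Pt^{!}$ in higher arity.
\end{rem}

\subsection{Koszul complex}

The $\Po$-partitions index the summands of a composite with $\Pt$, so that
\[
K(S):=(\Pk\circ\Pt)(S)=\bigoplus_{\lambda\in\Pi_\Po(S)}\Pk(b(\lambda))\otimes\lambda .
\]
This module is graded by the number of vertices of the trees. Call a vertex $v$ of
a $V$-tree $T$ on $b(\lambda)$ a \emph{top vertex} if all its inputs are leaves.
Removing it leaves a $V$-tree $T-v$ on $b(v\lambda)$. The Koszul differential
detaches one generator from the cooperad and composes it into the operad. Up to a
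sign depending only on the degree, it is the restriction to $K(S)$ of
\begin{multline}\label{differential}
\delta\big(\langle T;v_1,\ldots,v_m\rangle\otimes\lambda\big)\\
=\sum_{v_j\text{ top}}(-1)^j\,
\langle T-v_j;v_1,\ldots,\widehat{v_j},\ldots,v_m\rangle\otimes v_j\lambda .
\end{multline}

\begin{dei}[Koszul operad]
The operad $\Pt$ is \emph{Koszul} if $K(S)$ is acyclic whenever $|S|\geqslant2$.
\end{dei}

\section{Partition posets and the Koszul complex}

In this section $\Po$ is a quadratic basic-set operad. We describe the intervals
and the saturated chains of its partition posets, we recognize the Koszul complex,
and we deduce the theorem.

\subsection{Intervals and chains}

\begin{dei}[Operadic partition poset \cite{MY, V}]
The set $\Pi_\Po(S)$ is ordered by declaring $\kappa\leqslant\lambda$ when
$\kappa=\theta\lambda$ for some $\theta$. Its greatest element is $\un$.
\end{dei}

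\begin{lem}\label{intervals}
Let $\kappa\leqslant\lambda$. There is a unique $\theta$ with
$\kappa=\theta\lambda$, and
\[
[\kappa,\lambda]\cong[\theta,\un]\cong\prod_{J\in b(\theta)}[\theta_J,\un].
\]
Moreover, $\lambda$ covers $\kappa$ if and only if $w(\theta)=1$. Hence
$[\kappa,\lambda]$ is graded, of length $w(\theta)$.
\end{lem}

\begin{proof}
The blocks of $\theta$ are determined by those of $\kappa$ and $\lambda$, and its
operations are determined because $\Po$ is basic. So $\theta\mapsto\theta\lambda$
is a bijection from $\Pi_\Po(b(\lambda))$ onto the set of elements below
$\lambda$. It is an isomorphism of posets, since
$\theta\lambda=\eta(\theta'\lambda)$ is equivalent to $\theta=\eta\theta'$ by
uniqueness. This gives the first isomorphism. The second holds because the order
is defined block by block.

The weight decreases strictly along a chain, so $w(\theta)=1$ gives a covering
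relation. If $w(\theta)\geqslant2$, write a nontrivial operation of $\theta$ as
the composite of a $V$-tree and detach the root $v$. Then $\theta=v\theta'$ with
$\theta'\neq\un$, and $\kappa<\theta'\lambda<\lambda$.
\end{proof}

A numbering of the vertices of a tree is \emph{increasing} if the numbers increase
along every path going away from the root. Every tree has such a numbering. Let
$(T;v_1,\ldots,v_m)$ be an increasingly numbered $V$-tree on $b(\lambda)$. Then
$v_m$ is a top vertex of $T$, $v_{m-1}$ is a top vertex of $T-v_m$, and so on. We
can thus define a chain
\[
[T;v_1,\ldots,v_m]_\lambda=(\lambda_0<\cdots<\lambda_m),\qquad
\lambda_m=\lambda,\quad\lambda_{i-1}=v_i\lambda_i .
\]

\begin{lem}\label{chains}
This is a bijection between the increasingly numbered $V$-trees on $b(\lambda)$
with $m$ vertices and the saturated chains of length $m$ going from an element of
$\Po(S)$ to $\lambda$.
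\end{lem}

\begin{proof}
For $m=0$, both sets have one element if $\lambda$ has one block, and are empty
otherwise. For $m>0$, such a tree amounts to a weight-one $\Po$-partition $v_m$ of
$b(\lambda)$ together with an increasingly numbered $V$-tree on $b(v_m\lambda)$
with $m-1$ vertices. By Lemma~\ref{intervals}, $v_m\mapsto v_m\lambda$ is a
bijection onto the elements covered by $\lambda$. The claim follows by induction.
\end{proof}

\subsection{The Koszul complex is a Whitney complex}

Define a linear map $\Phi$ on $E_m(b(\lambda))\otimes\lambda$ by
\[
\Phi\big(\langle T;v_1,\ldots,v_m\rangle\otimes\lambda\big)
=\sum_\sigma\sgn(\sigma)\,[T;v_{\sigma(1)},\ldots,v_{\sigma(m)}]_\lambda ,
\]
where $\sigma$ runs over the permutations which make the numbering increasing. In
other words, the coefficient of the chain $[T;v_1,\ldots,v_m]_\lambda$ in
$\Phi(c\otimes\lambda)$ is $c(T;v_1,\ldots,v_m)$. This map is injective by
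Lemma~\ref{chains}, and it is natural with respect to bijections of $S$.

\begin{pro}\label{KW}
The map $\Phi$ sends $\Pk(b(\lambda))\otimes\lambda$ isomorphically onto the
direct sum of the $Z(\alpha,\lambda)$, for $\alpha\in\Po(S)$ with
$\alpha\leqslant\lambda$. It induces an isomorphism of complexes
\[
K(S)\cong\bigoplus_{\alpha\in\Po(S)}W(\alpha,\un).
\]
\end{pro}

\begin{proof}
Let $f$ be a linear combination of the chains of Lemma~\ref{chains}. We view its
coefficients as a function on increasingly numbered trees. By \eqref{cycles}, $f$
lies in $\bigoplus_\alpha Z(\alpha,\lambda)$ if and only if, for each $0<i<m$, its
coefficients add up to zero over each class of chains having the same face $d_i$.

Fix a chain $[T;v_1,\ldots,v_m]_\lambda$ and an index $i$, and write
$\lambda_{i-1}=\theta\lambda_{i+1}$, so that $\theta=v_iv_{i+1}$. By
Lemma~\ref{intervals}, the chains with the same face $d_i$ correspond to the
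factorizations of $\theta$ into two factors of weight one. There are two cases.

\begin{enumerate}
\item[(A)] \emph{No edge joins $v_i$ and $v_{i+1}$.} Then $\theta$ has two blocks
of weight one, and a factorization is a choice of the order in which they are
formed. The equation is
\[
f(T;\ldots,v_i,v_{i+1},\ldots)+f(T;\ldots,v_{i+1},v_i,\ldots)=0 .
\]

\item[(B)] \emph{An edge joins $v_i$ and $v_{i+1}$.} Then $\theta$ has a single
nontrivial block, carrying an operation $\rho$ of weight two. Its factorizations
are the two-vertex trees $\tau$ with $\overline{\tau}=\rho$. Contracting the edge
gives an increasingly numbered marked tree $U$, and the equation is
\[
\sum_{\tau\,:\,\overline{\tau}=\rho}f(U[\tau])=0 .
\]
Every increasingly numbered marked tree with $m-1$ vertices arises in this way.
\end{enumerate}

Any two increasing numberings of a tree are connected by exchanges of type (A).
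Indeed, if they differ, some two consecutive vertices of the first appear in the
opposite order in the second. No edge joins these vertices, and exchanging them
lowers the number of inversions. Consequently, the equations (A) hold if and only
if $f=\Phi(c\otimes\lambda)$ for some $c\in E_m(b(\lambda))$. Since every marked
tree has an increasing numbering, the equations (B) then say exactly that $c$
satisfies \eqref{relation}. This proves the first assertion. Summing over
$\lambda$ gives an isomorphism of graded modules.

It remains to compare the differentials. In
$\Phi(\langle T;v_1,\ldots,v_m\rangle\otimes\lambda)$, group the increasing
numberings according to their last vertex, which is a top vertex $v_j$. Those
ending with $v_j$ correspond to the increasing numberings of $T-v_j$, and the
signatures differ by $(-1)^{m-j}$. Deleting $\lambda$ from the chain of such a
numbering gives the chain of the corresponding numbering of $T-v_j$, which ends at
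$v_j\lambda$. Comparing with \eqref{differential}, we get
$(-1)^md_m\Phi=\Phi\delta$.
\end{proof}

\subsection{Homology of the partition posets}

\begin{thm}\label{main}
Let $\Po$ be a quadratic basic-set operad.
\begin{enumerate}
\item For all $m$ and $S$, there is an isomorphism, natural in $S$,
\[
\Pk_{(m)}(S)\cong\bigoplus_{\alpha\in\Po(S),\ w(\alpha)=m}H_m(\alpha,\un).
\]
\item The following conditions are equivalent:
\begin{enumerate}
\item the operad $\Pt$ is Koszul;
\item for all $S$ and all $\alpha\in\Po(S)$, the interval $[\alpha,\un]$ is
concentrated;
\item for all $S$ and all $\alpha\in\Po(S)$, the interval $[\alpha,\un]$ is
Cohen-Macaulay.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
The first point is Proposition~\ref{KW} for $\lambda=\un$.

By the same proposition, (a) holds if and only if $W(\alpha,\un)$ is acyclic for
every operation $\alpha$ of positive weight. If $\alpha\leqslant\lambda<\un$, then
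Lemma~\ref{intervals} gives $[\alpha,\lambda]\cong[\beta,\un]$ for an operation
$\beta$ with $w(\beta)<w(\alpha)$. Suppose that $[\beta,\un]$ is concentrated for
all operations $\beta$ of weight less than $w(\alpha)$. Then Lemma~\ref{cone}
applies, and $W(\alpha,\un)$ is acyclic if and only if $[\alpha,\un]$ is
concentrated. This shows that (b) implies (a). It also shows that (a) implies (b),
by induction on the weight, the interval being a point in weight zero.

By Lemma~\ref{intervals}, every interval of $\Pi_\Po(S)$ is a product of intervals
$[\beta,\un]$ with $\beta$ an operation. So (b) implies (c) by
Lemma~\ref{product}. Finally, (c) contains (b).
\end{proof}

\begin{rem}
In \cite{V}, all the generators have the same arity $t$. An operation of weight
$m$ then has arity $n=m(t-1)+1$, and for such $n$ the minimal elements of
$\Pi_\Po(n)$ are the operations of arity $n$. The homology $H_l(\Pi_\Po(n))$
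considered there is $\bigoplus_\alpha H_l(\alpha,\un)$. Thus (1) gives the
isomorphism of $\Sy_n$-modules $H_m(\Pi_\Po(n))\cong\Pk_{(m)}(n)$. Together with
the equivalence of (a) and (b), this is \cite[Theorem 8]{V}. The equivalence of
(a) and (c) is \cite[Theorem 9]{V}.
\end{rem}

\begin{rem}
The proof also locates the first obstruction to Koszulness. Let $K(S)_{(m)}$ be
the summand of $K(S)$ given by the operations $\alpha$ of weight $m\geqslant1$. If
the Koszul complex is acyclic in the weights $1,\ldots,m-1$, then
Lemma~\ref{cone} gives
\[
H_{l-1}(K(S)_{(m)})\cong\bigoplus_{\alpha\in\Po(S),\ w(\alpha)=m}H_l(\alpha,\un)
\qquad\text{for } l<m .
\]
\end{rem}

\section{Examples}

We display the isomorphism of Proposition~\ref{KW} in two classical cases.

\subsection{Ordinary partitions and the operad $\mathcal{C}om$}

There is a single operation $\alpha$ in each arity $n$, and $[\alpha,\un]$ is the
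partition lattice. For $n=3$, the three binary trees give its three maximal
chains. There is no equation of type (A), and the only equation of type (B) says
that the three coefficients add up to zero. The Koszul complex is
$k^2\to k^3\to k$. Equations of type (A) first occur for $n=4$, one for each of
the three trees with two top vertices. The Koszul complex is then
$k^6\to k^{12}\to k^7\to k$, where the middle terms come from the six partitions
with three blocks and the seven partitions with two blocks.

\subsection{Ordered partitions and the operad $\mathcal{A}s$}

An operation $\alpha$ of arity $n$ is a word using each of $n$ letters once, and
$[\alpha,\un]$ is the Boolean lattice of the $n-1$ places at which this word can
be cut. All the equations \eqref{cycles} have two terms, and each
$Z(\alpha,\lambda)$ is spanned by the signed sum of the maximal chains of
$[\alpha,\lambda]$. For $n\geqslant2$, the complex $W(\alpha,\un)$ is therefore,
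up to a shift, the augmented chain complex of a simplex, which is acyclic. We
recover that $\mathcal{A}s$ is Koszul over $k$ and that the homology of
$\Pi_{\mathcal{A}s}(n)$ is $k[\Sy_n]$, in degree $n-1$.

\end{document}
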